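\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\nor}[1]{\|#1\|}
\newcommand{\suc}{\operatorname{\mathsf{succ}}}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\cf}{\operatorname{\mathsf{cf}}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PN}{\mathbf{PN}}
\newcommand{\UN}{\mathbf{UN}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathbf V}
\newcommand{\Qm}{{\mathbb Q}_\mu}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\conc}{{}^\frown}
\newcommand{\rand}{\sqsubseteq^{\mathrm{random}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Perfectly null sets and universally null sets}
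\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\ZFC$ does not decide whether every perfectly null set is
universally null, whether the product of two perfectly null sets is
perfectly null, or whether homeomorphisms of the Cantor space preserve
perfectly null sets. This answers questions of Korch and Weiss.
\end{abstract}
\maketitle

\section{Introduction}

Let $P\subseteq 2^\omega$ be a nonempty perfect set and let $T_P$ be the tree
of initial segments of its elements. The \emph{canonical measure} $\mu_P$ is
the probability measure on $P$ which divides the mass equally at each
splitting node. That is, $\mu_P[s]=2^{-l}$ for $s\in T_P$, where $l$ is the
number of splitting nodes of $T_P$ properly contained in $s$. It is the image
of the usual product measure $m$ under the canonical homeomorphism
$h_P:2^\omega\longrightarrow P$.

Below, a measure is a Borel probability measure on $2^\omega$, unless another
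space is named, and $\mu^*$ is the outer measure of $\mu$. We compare the
$\sigma$-ideals
\begin{align*}
\PN&=\{X\subseteq 2^\omega:\mu_P^*(X)=0\text{ for every perfect set }P\},\\
\UN&=\{X\subseteq 2^\omega:\mu^*(X)=0\text{ for every atomless measure }\mu\}
\end{align*}
of \emph{perfectly null} and \emph{universally null} sets. Clearly
$\UN\subseteq\PN$. We identify $2^\omega\times2^\omega$ with $2^\omega$ by
interleaving the coordinates. The class $\UN$ is closed under products and
under Borel isomorphisms (see \cite{Miller}).

The category counterparts of these classes are the perfectly meager sets and
the universally meager sets \cite{Zak}, and their relationship is well
understood. If there is a Luzin set, then they differ, and the product of two
perfectly meager sets need not be perfectly meager (\cite{Rec}, \cite{Paw}).
On the other hand, Bartoszy\'nski \cite{Bar} showed that they consistently
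coincide.

Korch and Weiss \cite{KW} introduced $\PN$ as the measure version of the
perfectly meager sets. Their main open problem is whether $\PN\neq\UN$ is
consistent. They also ask whether $\PN$ is closed under products, whether it
is closed under homeomorphisms of $2^\omega$, and whether Luzin's function has
an analogue for measure. From a Sierpi\'nski set they obtained a
counterexample to productivity for a larger class, in which only the so-called
balanced perfect sets are tested.

Let $\N$ and $\M$ be the ideals of $m$-null and of meager sets. We prove the
following.
\begin{itemize}
\item If there is a Sierpi\'nski set, or if $\cov(\M)=2^{\aleph_0}$, then
  $\PN\neq\UN$, and $\PN$ is closed neither under products nor under
  homeomorphisms of $2^\omega$.
\item It is consistent that $\PN=\UN$.
\end{itemize}
Thus the equality and both closure properties are independent of $\ZFC$. The
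analogue of Luzin's function exists in $\ZFC$.

The two results describe the same situation from opposite sides. A measure may
be singular to every canonical measure, but an atomless measure is always an
average of canonical measures. We force a perfect set $P$ for which $\mu_P$
behaves like a typical term of this average, although $P$ contains many reals
from the ground model.

The closest earlier consistency result for measure is due to Burke and Miller
\cite{BM}. They used the forcing of \cite{RS2} to reflect positive outer
Lebesgue measure to canonical measures on null perfect sets. Here we have to
start from an arbitrary atomless measure. Our forcing is a tree forcing with
norms in the sense of \cite{RS1}, and we use several techniques of
Bartoszy\'nski and Shelah \cite{BS}, which are pointed out where they occur.

\section{Products}

In this section we separate $\PN$ from $\UN$. The reason they can differ is
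that the conditional probabilities of a canonical measure take only the values
$0$, $\frac12$ and $1$.

\begin{definition}
A measure $\nu$ is skew if for $\nu$-almost every $x$ there are infinitely
many $n$ such that $\nu[(x\rest n)\conc1]=\frac14\,\nu[x\rest n]$.
\end{definition}

A skew measure is atomless, since $\nu[x\rest n]\to0$ for $\nu$-almost every
$x$.

\begin{theorem}\label{different}
Assume that there is a Sierpi\'nski set or that $\cov(\M)=2^{\aleph_0}$. Then
there are $X,Y,Z\in\PN\setminus\UN$ and a homeomorphism $w$ of $2^\omega$ such
that
\begin{enumerate}
\item $X\times Y\notin\PN$,
\item $w[Z]\notin\PN$.
\end{enumerate}
\end{theorem}

\begin{proof}
We need two lemmas, the first of which uses no extra hypothesis.

\begin{lemma}\label{skew}
If $\nu$ is skew and $P$ is perfect, then there is an $F_\sigma$ set $F$ with
$\nu(F)=0$ and $\mu_P(F)=1$.
\end{lemma}

\begin{proof}
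Put $r_n(x)=\mu_P[x\rest n]/\nu[x\rest n]$. By the martingale convergence
theorem, $r_n$ converges $\nu$-almost everywhere to a finite limit, which is
the density of the absolutely continuous part of $\mu_P$ with respect to
$\nu$. If the limit is positive at $x$, then $x\in P$ and
$r_{n+1}(x)/r_n(x)\to1$. But for $x\in P$ and $n$ as in the definition of
skewness, this quotient is one of the numbers $\frac12,1$ divided by one of
the numbers $\frac14,\frac34$. So it belongs to $\{\frac23,\frac43,2,4\}$.
Hence the limit is zero almost everywhere, and $\mu_P\perp\nu$.

Take a Borel set $B$ with $\nu(B)=0$ and $\mu_P(B)=1$, and let
$F\subseteq B$ be a $\sigma$-compact set with $\mu_P(F)=1$.
\end{proof}

\begin{lemma}\label{S}
There is a set $S\notin\N$ such that $|S\cap F|<\non(\N)$ for every
$F_\sigma$ set $F\in\N$.
\end{lemma}

\begin{proof}
A Sierpi\'nski set has this property. Assume that $\cov(\M)=2^{\aleph_0}$,
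so that also $\non(\N)=2^{\aleph_0}$. List the null $G_\delta$ sets as
$H_\alpha$ and the null $F_\sigma$ sets as $F_\alpha$, for
$\alpha<2^{\aleph_0}$. Choose a perfect set $K_\alpha$, disjoint from
$H_\alpha$, whose nonempty relatively open subsets have positive measure.
Every $F_\beta$ is meager in $K_\alpha$, so we can pick
$x_\alpha\in K_\alpha\setminus\bigcup_{\beta\le\alpha}F_\beta$. Let
$S=\{x_\alpha:\alpha<2^{\aleph_0}\}$.
\end{proof}

Fix such a set $S$. If $g:2^\omega\longrightarrow2^\omega$ is continuous and
the image $\nu$ of $m$ under $g$ is skew, then
\begin{equation}\label{image}
g[S]\in\PN\setminus\UN .
\end{equation}
Indeed, $\nu^*(g[S])\ge m^*(S)>0$. Given a perfect set $P$, take $F$ from
Lemma~\ref{skew}. Then $g^{-1}[F]$ is a null $F_\sigma$ set. So $g[S]\cap F$
has size less than $\non(\N)$ and is $\mu_P$-null, as is the complement
of $F$.

Consider the perfect set
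$$D=\{z\in2^\omega:\forall n\ (z(3n)=0\text{ or }z(3n+1)=0)\}.$$
With respect to $\mu_D$ the blocks $z\rest[3n,3n+3)$ are independent, the
coordinate $z(3n+2)$ is independent of the rest of its block, and $z(3n+1)=1$
has probability $\frac14$. Let $e(z)$ and $o(z)$ be the sequences of even and
of odd coordinates of $z$. Let $w$ be the homeomorphism that exchanges the
coordinates $3n$ and $3n+1$ for every $n$.

The numbers $3n$ and $3n+1$ have different parity. So the images of $\mu_D$
under $e$ and $o$ are product measures, and in each of them infinitely many
coordinates equal $1$ with probability $\frac14$. Both are therefore skew. The
image of $\mu_D$ under $w$ is skew too, since $w(z)(3n)=z(3n+1)$ is
independent of $w(z)\rest 3n$.

Put $S'=h_D[S]$, $X=e[S']$, $Y=o[S']$ and $Z=w[S']$. By \eqref{image} we have
$X,Y,Z\in\PN\setminus\UN$. On the other hand $\mu_D^*(S')>0$, while
$S'\subseteq X\times Y$ and $S'=w[Z]$.
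\end{proof}

The map $L=w\circ h_D$ plays the role of Luzin's function. It is continuous
and one-to-one, and by Lemma~\ref{skew} every $\mu_P$ is concentrated on an
$F_\sigma$ set whose preimage under $L$ is null. In particular, $L$ carries
Sierpi\'nski sets to perfectly null sets.

\section{Making $\PN$ equal to $\UN$}

In forcing arguments $q\le p$ means that $q$ is stronger than $p$. We first
recall the preservation property that we will use.

A \emph{test} is a sequence $c$ of clopen sets with $m(c(i))\le2^{-i}$ for all
$i$. Write $c\sqsubseteq_n x$ if $x\notin c(i)$ for all $i\ge n$. A real $x$
is random over a countable model $N\prec H(\chi)$ if and only if for every
test $c\in N$ there is $n$ with $c\sqsubseteq_n x$.

\begin{definition}\label{preserve}
A forcing notion $\mathbb Q$ preserves $\rand$ if the following holds for all
large $\chi$. Suppose that
\begin{enumerate}
\item $N\prec H(\chi)$ is countable, $\mathbb Q\in N$ and $x$ is random over
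  $N$,
\item $\langle p_n:n\in\omega\rangle\in N$ is a decreasing sequence of
  conditions and $\dot c_1,\dots,\dot c_r\in N$ are names for tests,
\item $c_1,\dots,c_r$ are tests such that
  $p_n\forces\dot c_j\rest n=c_j\rest n$ for all $n$ and $j$,
\item $c_j\sqsubseteq_{n_j}x$ for $j=1,\dots,r$.
\end{enumerate}
Then some $N$-generic condition $q\le p_0$ forces that $x$ is random over
$N[\dot G]$ and that $\dot c_j\sqsubseteq_{n_j}x$ for $j=1,\dots,r$.
\end{definition}

Such a forcing is proper. It also keeps every set $Y\notin\N$ of the ground
model non-null. For if $p$ forces that the test $\dot c$ covers each point of
$Y$ infinitely often, take $N$ containing $p$ and $\dot c$, take $x\in Y$
random over $N$, and apply the definition with $r=0$.

\begin{theorem}[{\cite{Gol}; \cite[Sections 6.1 and 6.3]{BJ}}]\label{iteration}
A countable support iteration in which every iterand is forced to preserve
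$\rand$ itself preserves $\rand$.
\end{theorem}

For each atomless measure $\mu$ we will construct a forcing notion $\Qm$, of
size at most $2^{\aleph_0}$, with two properties.
\begin{enumerate}
\item $\Qm$ adds a perfect set $P$ such that $\mu_P^*(Y)=1$ for every
  $Y\in\V$ with $\V\models\mu^*(Y)=1$ (Theorem~\ref{generic}).
\item $\Qm$ preserves $\rand$ (Theorem~\ref{random}).
\end{enumerate}
Granting this, we prove the main result.

\begin{theorem}\label{main}
If $\ZFC$ is consistent, then so is $\ZFC+\PN=\UN$.
\end{theorem}

\begin{proof}
Assume $\CH$ in $\V$. Fix pairwise disjoint stationary sets
$$S_{\beta,\xi}\subseteq\{\alpha<\omega_2:\alpha>\beta\ \&\ \cf(\alpha)=\omega_1\}
\qquad(\beta<\omega_2,\ \xi<\omega_1).$$
We define a countable support iteration
$\langle\mathcal P_\alpha,\dot{\mathcal Q}_\alpha:\alpha<\omega_2\rangle$ of
proper forcings of size at most $\aleph_1$. Each $\mathcal P_\beta$ with
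$\beta<\omega_2$ forces $\CH$, so there is a $\mathcal P_\beta$-name for a
list $\langle\mu_{\beta,\xi}:\xi<\omega_1\rangle$ of all atomless measures.
For $\alpha\in S_{\beta,\xi}$ let $\dot{\mathcal Q}_\alpha$ name the forcing
${\mathbb Q}_{\mu_{\beta,\xi}}$ of $\V^{\mathcal P_\alpha}$. At the other
stages use the trivial forcing.

Let $G$ be generic for $\mathcal P_{\omega_2}$ and put
$\V_\alpha=\V[G\cap\mathcal P_\alpha]$. We use the usual facts about such
iterations (see \cite{Abr}, \cite{BJ}). The forcing is $\aleph_2$-cc, so the
sets $S_{\beta,\xi}$ remain stationary. No real appears for the first time at
a stage of uncountable cofinality. For every set of reals $X\in\V[G]$ there is
a club $C\subseteq\omega_2$ such that $X\cap\V_\alpha\in\V_\alpha$ for all
$\alpha\in C$ of cofinality $\omega_1$.

Suppose that $X\notin\UN$ in $\V[G]$. Take an atomless measure for which $X$
is not null, restrict it to a Borel hull of $X$, and normalize. This gives an
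atomless measure $\mu$ with $\mu^*(X)=1$, say $\mu=\mu_{\beta,\xi}$. Every
closed set of positive $\mu$-measure meets $X$, and only $\aleph_1$ closed
sets are coded in each $\V_\gamma$ with $\gamma<\omega_2$. So for a club of
$\alpha$, every closed set of positive $\mu$-measure which is coded before
stage $\alpha$ meets $X\cap\V_\alpha$. Choose $\alpha\in S_{\beta,\xi}\cap C$
in this club. Then $Y=X\cap\V_\alpha$ belongs to $\V_\alpha$, and $\mu^*(Y)=1$
holds there.

At stage $\alpha$ we force with $\Qm$. Hence $\V_{\alpha+1}$ contains a
perfect set $P$ such that $\V_{\alpha+1}\models h_P^{-1}[Y]\notin\N$. The
model $\V[G]$ is an extension of $\V_{\alpha+1}$ by a countable support
iteration of forcings that preserve $\rand$. By Theorem~\ref{iteration},
$h_P^{-1}[Y]\notin\N$ in $\V[G]$. Thus $\mu_P^*(X)>0$ and $X\notin\PN$.
\end{proof}

\section{Definition of $\Qm$}

Fix an atomless measure $\mu$. If $\mu[s]>0$, let $\mu_s$ be $\mu$ conditioned
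on $[s]$. Call $u\in2^{<\omega}$ \emph{branching} if both $[u\conc0]$ and
$[u\conc1]$ have positive measure, and for such $u$ put
$$\lambda_u=\tfrac12\,(\mu_{u\conc0}+\mu_{u\conc1}).$$
A biased coin is a mixture of a fair coin and a constant. Repeating this
observation gives the following.

\begin{lemma}\label{mixture}
If $\mu[s]>0$, then there is a probability distribution $q_s$ on the branching
nodes $u\supseteq s$ such that $\mu_s=\sum_u q_s(u)\lambda_u$.
\end{lemma}

\begin{proof}
Let $u_0=s$, and let $u_{i+1}$ be the immediate successor of $u_i$ of larger
measure, or the left one in case of a tie. Put
$a_i=1-\mu[u_{i+1}]/\mu[u_i]$, so that $0\le a_i\le\frac12$. Then
$$\mu_{u_i}=2a_i\lambda_{u_i}+(1-2a_i)\mu_{u_{i+1}},$$
where the first term is omitted if $a_i=0$. Since $\mu$ is atomless,
$$\prod_{j<i}(1-2a_j)\le\prod_{j<i}(1-a_j)=\frac{\mu[u_i]}{\mu[s]}
\longrightarrow0 .$$
So $q_s(u_i)=2a_i\prod_{j<i}(1-2a_j)$ is as required.
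\end{proof}

Fix these distributions and let $U_s=\{u:q_s(u)>0\}$. By induction on length
we define a countable tree $\mathbb T$ of finite sequences. With each
$t\in\mathbb T$ we associate an antichain $\Lambda(t)\subseteq2^{<\omega}$,
whose elements we call the \emph{leaves} of $t$. Start with
$\Lambda(\emptyset)=\{\emptyset\}$. The immediate successors of $t$ are the
sequences $t\conc f$ with
$$f\in F_t=\prod_{s\in\Lambda(t)}U_s ,$$
and we let
$$\Lambda(t\conc f)=\{f(s)\conc i:s\in\Lambda(t),\ i\in\{0,1\}\}.$$
In words, $f$ selects the next splitting node above each leaf. If $|t|=k$,
then $t$ has $2^k$ leaves, each of length at least $k$ and of positive
$\mu$-measure. A branch $b$ of $\mathbb T$ determines the perfect set
$$P_b=\bigcap_k\ \bigcup_{s\in\Lambda(b\rest k)}[s],$$
and $\mu_{P_b}[s]=2^{-k}$ for $s\in\Lambda(b\rest k)$. For $|t|=k$ put
$$\nu_t=2^{-k}\sum_{s\in\Lambda(t)}\mu_s .$$
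Then $\nu_t\ll\mu$, and
\begin{equation}\label{next}
\nu_{t\conc f}=2^{-k}\sum_{s\in\Lambda(t)}\lambda_{f(s)}
\qquad\text{for }f\in F_t.
\end{equation}

Next we define the norms. Let $\varepsilon_k=(k+3)^{-2}$, so that
$\sum_k\varepsilon_k<\frac12$. Let $L_k$ be the largest integer with
$\varepsilon_k^{-L_k}\le2^{k/2}$. Then $0\le L_k\le k$ and $L_k\to\infty$.

Fix $t\in\mathbb T$ of length $k$. If $v$ is the restriction of a member of
$F_t$ to a subset of $\Lambda(t)$, let $\rho^v$ be the following product
measure on $F_t$: the coordinates $s\in\dom(v)$ equal $v(s)$, and every other
coordinate $s$ has distribution $q_s$. For a nonempty set $S\subseteq F_t$ put
$$d(S)=\min\{l\in\omega:\exists v\ (|\dom(v)|\le l\ \&\
\rho^v(S)\ge\varepsilon_k^{\,l})\}
\quad\text{and}\quad \nor S=L_k-d(S).$$
Let $\nor\emptyset=-\infty$. The norm is monotone in $S$. It depends on $t$,
which will always be clear from the context.

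Thus a set is large if it becomes fairly dense once a few coordinates are
fixed. Density alone would not be enough here. To put a given real into the
generic perfect set we may have to prescribe a value $f(s)$ of very small
probability, and $\mu$ gives no bound on how small.

For nonempty $S$ let $v$ be the first witness for $d(S)$ in some fixed
recursive enumeration, and let $\pi_{t,S}$ be $\rho^v$ conditioned on $S$.
If $W\subseteq S$ and $\pi_{t,S}(W)\ge\varepsilon_k$, then
$\rho^v(W)\ge\varepsilon_k^{\,d(S)+1}$. Therefore
\begin{equation}\label{big}
W\subseteq S\ \&\ \pi_{t,S}(W)\ge\varepsilon_k
\quad\Longrightarrow\quad\nor W\ge\nor S-1 .
\end{equation}
In particular, if $S$ is divided into two parts, then one of them has norm at
least $\nor S-1$.

For a tree $T\subseteq\mathbb T$ let $T(k)$ be the set of its nodes of length
$k$, and $T\rest k$ the set of its nodes of length at most $k$. Let $T_t$
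consist of the nodes comparable with $t$, and let
$\suc_T(t)=\{f:t\conc f\in T\}$. We call $\nor{\suc_T(t)}$ the norm of $t$
in $T$.

\begin{definition}
$\Qm$ is the set of nonempty trees $T\subseteq\mathbb T$ such that
\begin{enumerate}
\item $\suc_T(t)$ is finite and nonempty for every $t\in T$,
\item $\lim_{k\to\infty}\min\{\nor{\suc_T(t)}:t\in T(k)\}=\infty$.
\end{enumerate}
It is ordered by inclusion.
\end{definition}

Conditions exist, since every $F_t$ has a finite subset $S$ with $d(S)\le1$.
For each $k$ the trees $T_t$, $t\in T(k)$, form a maximal antichain below $T$.
So a generic filter determines a branch $b$ of $\mathbb T$. Let $\dot P$ be a
name for $P_b$.

Say that $T$ \emph{captures} an open dense set $\mathcal D$ if there is $k$
such that $T_t\in\mathcal D$ for all $t\in T(k)$. The same then holds for all
larger $k$ and for all conditions below $T$. The next lemma is standard for
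forcings of this kind, and we follow the argument in \cite{BS}.

\begin{lemma}\label{capture}
Suppose that $T\in\Qm$, and that all nodes of length at least $h$ have norm at
least $n+1$ in $T$. Let $\mathcal D_i$, $i\in\omega$, be open dense sets. Then
there is $R\le T$ such that
\begin{enumerate}
\item $R\rest h=T\rest h$,
\item all nodes of length at least $h$ have norm at least $n$ in $R$,
\item $R$ captures every $\mathcal D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider a single set $\mathcal D$. Call a node $t\in T$ of length at
least $h$ \emph{good} if some $R\le T_t$ captures $\mathcal D$ and has norm at
least $n$ at all its nodes of length at least $|t|$. Call it \emph{bad}
otherwise. If $\{f:t\conc f\text{ is good}\}$ has norm at least $n$, then the
union of the finitely many witnesses shows that $t$ is good. Hence, by
\eqref{big}, for every bad $t$,
$$\nor{\{f\in\suc_T(t):t\conc f\text{ is bad}\}}\ge\nor{\suc_T(t)}-1 .$$

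Suppose that some $t\in T(h)$ is bad. Starting at $t$ and keeping only bad
successors, we get a condition $B$. Take $B'\le B$ in $\mathcal D$, and a node
$t'\in B'$ of length at least $h$ from whose level on all norms in $B'$ are at
least $n$. Then $B'_{t'}$ shows that $t'$ is good, a contradiction. So every
$t\in T(h)$ is good, and the union of the witnesses is as required.

For countably many sets, obtain $R^0$ in this way from $T$, $h_0=h$, $n$ and
$\mathcal D_0$. Given $R^i$, choose $h_{i+1}>h_i$ from which on its norms are
at least $n+i+2$. Obtain $R^{i+1}$ from $R^i$, $h_{i+1}$, $n+i+1$ and
$\mathcal D_{i+1}$. Put $R=\bigcap_iR^i$. A node of $R$ with length in
$[h_i,h_{i+1})$ has the same successors as in $R^i$, so its norm is at least
$n+i$.
\end{proof}

Now we come to the main estimate. Like the independence lemma of \cite{BS}, it
rests on the fact that a set of functions which is not too sparse cannot bias
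many of their values. Put
$$\delta_k=k2^{-k}+\varepsilon_k+2^{-k/4},$$
and note that $\sum_k\delta_k<\infty$.

\begin{lemma}\label{key}
Suppose that $t\in\mathbb T$ has length $k$, that $S\subseteq F_t$ is finite,
and that $\nor S\ge0$. Let $A_f$, $f\in S$, be clopen sets with
$\nu_{t\conc f}(A_f)\ge a$. Put
$$W_x=\{f\in S:x\in A_f\}\quad\text{and}\quad
A=\{x\in2^\omega:\nor{W_x}\ge\nor S-1\}.$$
Then $A$ is clopen and $\nu_t(A)\ge a-\delta_k$.
\end{lemma}

\begin{proof}
The set $A$ is a Boolean combination of the sets $A_f$, so it is clopen. Let
$l=d(S)\le L_k$, let $v$ be the chosen witness, and write $\pi=\pi_{t,S}$,
$\varepsilon=\varepsilon_k$ and $I=\Lambda(t)\setminus\dom(v)$. Note that
$\pi\le\varepsilon^{-l}\rho^v$ and $\varepsilon^{-l}\le2^{k/2}$. At most $k$
leaves lie outside $I$. So averaging \eqref{next} gives
\begin{equation}\label{split}
a\le k2^{-k}
+2^{-k}\sum_{s\in I}\int\lambda_{f(s)}(A_f\setminus A)\,d\pi(f)
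+2^{-k}\sum_{s\in I}\int\lambda_{f(s)}(A)\,d\pi(f).
\end{equation}

To estimate the first sum fix $s\in I$. For $u\in U_s$ let
$v_u=v\cup\{(s,u)\}$. Then $\rho^v=\sum_uq_s(u)\rho^{v_u}$. If $x\notin A$,
then $W_x$ is empty or $d(W_x)>l+1$, and therefore
$\rho^{v_u}(W_x)<\varepsilon^{l+1}$ for every $u$. It follows that
\begin{align*}
\int\lambda_{f(s)}(A_f\setminus A)\,d\pi(f)
&\le\varepsilon^{-l}\sum_{u}q_s(u)\int_S\lambda_u(A_f\setminus A)\,
   d\rho^{v_u}(f)\\
&=\varepsilon^{-l}\sum_{u}q_s(u)\int_{2^\omega\setminus A}\rho^{v_u}(W_x)\,
   d\lambda_u(x)\ \le\ \varepsilon .
\end{align*}
So the middle term of \eqref{split} is at most $\varepsilon$.

For the second sum consider
$$\Phi(f)=2^{-k}\sum_{s\in I}\bigl(\lambda_{f(s)}(A)-\mu_s(A)\bigr).$$
With respect to $\rho^v$ the summands are independent and bounded by $1$ in
absolute value. By Lemma~\ref{mixture} they have mean zero. Hence
$\int\Phi^2\,d\rho^v\le2^{-k}$, and
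$$\int\Phi\,d\pi\le\Bigl(\int\Phi^2\,d\pi\Bigr)^{1/2}
\le\bigl(\varepsilon^{-l}2^{-k}\bigr)^{1/2}\le2^{-k/4}.$$
So the last term of \eqref{split} is at most $\nu_t(A)+2^{-k/4}$. Altogether
$a\le\nu_t(A)+\delta_k$.
\end{proof}

\begin{theorem}\label{generic}
If $Y\subseteq2^\omega$ and $\mu^*(Y)=1$, then
$\forces_{\Qm}\mu_{\dot P}^*(Y)=1$.
\end{theorem}

\begin{proof}
Otherwise there are a condition $T$, a rational $a>0$ and a name $\dot C$ such
that
$$T\forces\text{``$\dot C\subseteq\dot P$ is closed,
$\mu_{\dot P}(\dot C)\ge a$ and $\dot C\cap Y=\emptyset$''}.$$
By Lemma~\ref{capture} we may assume that, for every $s\in2^{<\omega}$, the
tree $T$ captures the set of conditions deciding whether
$\dot C\cap[s]=\emptyset$. Choose $k_0$ such that
$\sum_{k\ge k_0}\delta_k<a$ and all nodes of length at least $k_0$ have
nonnegative norm in $T$. Fix $t_0\in T(k_0)$. Below, $t$ ranges over the nodes
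of $T$ extending $t_0$.

Put
$$B_t=\bigcup\{[s]:s\in\Lambda(t)\ \&\
T_t\not\forces\dot C\cap[s]=\emptyset\}.$$
Then $B_{t\conc f}\subseteq B_t$ and $T_t\forces\dot C\subseteq B_t$. The
measures $\nu_t$ and $\mu_{\dot P}$ are forced by $T_t$ to give the same mass
to each leaf of $t$. Hence $\nu_t(B_t)\ge a$.

We now use a downward induction, as in the outer measure argument of
\cite{BS}. Fix $n\ge k_0$. For $|t|=n$ let $A^n_t=B_t$, and for $|t|<n$ let
$$A^n_t=\bigl\{x:\nor{\{f\in\suc_T(t):x\in A^n_{t\conc f}\}}
\ge\nor{\suc_T(t)}-1\bigr\}.$$
By Lemma~\ref{key} these sets are clopen and
$$\nu_t(A^n_t)\ge a-\sum_{|t|\le k<n}\delta_k .$$
A set of finite norm is nonempty, so downward induction gives
$A^n_t\subseteq B_t$. In particular $A^{n+1}_t\subseteq A^n_t$ when $|t|=n$.
By monotonicity of the norm this inclusion passes down to all $t$ with
$|t|\le n$. Put $K_t=\bigcap_{n\ge|t|}A^n_t$. Then $K_{t_0}$ is closed and
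$\nu_{t_0}(K_{t_0})>0$. So $\mu(K_{t_0})>0$, and there is
$x\in Y\cap K_{t_0}$.

Suppose that $x\in K_t$. The finite sets
$\{f\in\suc_T(t):x\in A^n_{t\conc f}\}$ decrease with $n$, so they are
eventually constant. Therefore
$$\nor{\{f\in\suc_T(t):x\in K_{t\conc f}\}}\ge\nor{\suc_T(t)}-1 .$$
Starting at $t_0$ and keeping only the successors $t$ with $x\in K_t$, we
obtain a condition $R\le T$.

Fix $n$, and take $k\ge\max\{n,k_0\}$ such that each $T_t$ with $t\in T(k)$
decides whether $\dot C\cap[x\rest n]=\emptyset$. If $t\in R(k)$, then
$x\in B_t$. So there is a leaf $s$ of $t$ with
$x\rest n\subseteq s\subseteq x$ such that $T_t$ does not force
$\dot C\cap[s]=\emptyset$. Hence $T_t\forces\dot C\cap[x\rest n]\neq\emptyset$.
Thus $R$ forces that $\dot C$ meets every neighborhood of $x$. As $\dot C$ is
closed, $R\forces x\in\dot C\cap Y$, a contradiction.
\end{proof}

\section{Preservation of outer measure}

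It remains to show that $\Qm$ can be iterated. Each condition $T$ carries a
probability measure $\pi^T$ on its set of branches $[T]$: start at the root,
and at a node $t$ choose the successor according to $\pi_{t,\suc_T(t)}$. The
probability of passing through a node of length $k$ depends only on
$T\rest k$.

\begin{lemma}\label{prune}
If $T\in\Qm$ and $C\subseteq[T]$ is closed with $\pi^T(C)\ge\frac12$, then
there is $R\le T$ such that every node of $R$ extends to a member of $C$.
\end{lemma}

\begin{proof}
Let $\gamma_t$ be the probability that the above process, started at $t$,
produces a member of $C$. Put $\eta_k=\sum_{i\ge k}\varepsilon_i$, so that
$\gamma_\emptyset>\eta_0$. Suppose that $t\in T(k)$ and $\gamma_t>\eta_k$, and
let $W=\{f\in\suc_T(t):\gamma_{t\conc f}>\eta_{k+1}\}$. Then
$$\eta_k<\gamma_t\le\pi_{t,\suc_T(t)}(W)+\eta_{k+1}.$$
So $\pi_{t,\suc_T(t)}(W)>\varepsilon_k$, and $\nor W\ge\nor{\suc_T(t)}-1$ by
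\eqref{big}. Starting at the root and keeping only these successors, we get a
condition $R$ with $\gamma_t>0$ for all $t\in R$.
\end{proof}

Let $\dot c$ be a name for a test. Say that $T$ \emph{reads} $\dot c$ if for
every $i$ it captures the set of conditions deciding $\dot c(i)$. In this case
every $b\in[T]$ determines a test $c^b$, and $c^b(i)$ is a locally constant
function of $b$. For $n\in\omega$ and $y\in2^\omega$ define
$$\Psi(T,\dot c,n)(y)=\sum_{i\ge n}\pi^T\{b\in[T]:y\in c^b(i)\}.$$
This is a Borel function of $y$, and by Fubini's theorem
\begin{equation}\label{integral}
\int\Psi(T,\dot c,n)\,dm\le2^{1-n}.
\end{equation}

\begin{theorem}\label{random}
$\Qm$ preserves $\rand$.
\end{theorem}

\begin{proof}
Let $N$, $x$, $\langle p_n:n\in\omega\rangle$ and $\dot c_j,c_j,n_j$
$(1\le j\le r)$ be as in Definition~\ref{preserve}. By elementarity $N$
contains a measure that defines the same forcing, so we may assume that
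$\mu\in N$. Let $\dot c_j$, $j>r$, list all names for tests in $N$. Let
$\mathcal D_j$, $j>r$, list all open dense subsets of $\Qm$ in $N$.

We will use the randomness of $x$ only in the following form.
\begin{itemize}
\item[$(*)$] If $\langle\psi_n:n\in\omega\rangle\in N$ is a sequence of
nonnegative Borel functions and $\sum_n\int\psi_n\,dm<\infty$, then
$\psi_n(x)\to0$.
\end{itemize}
This holds because the set where $\sum_n\psi_n$ diverges is a null set coded
in $N$.

We construct conditions $p_0\ge T^r\ge T^{r+1}\ge\cdots$ in $N$, numbers
$h_r<h_{r+1}<\cdots$ and numbers $n_j$, $j>r$, such that for all $j\ge r$:
\begin{enumerate}
\item $T^j$ reads $\dot c_1,\dots,\dot c_j$, and $T^{j+1}$ captures
  $\mathcal D_{j+1}$,
\item $T^{j+1}\rest h_j=T^j\rest h_j$, and all nodes of length at least $h_j$
  have norm at least $j$ in $T^{j+1}$,
\item $\sum_{l=1}^{j}\Psi(T^j,\dot c_l,n_l)(x)<\frac12$.
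\end{enumerate}

To start, use Lemma~\ref{capture} in $N$ to find a sequence of conditions
$R^n\le p_n$, each of which reads $\dot c_1,\dots,\dot c_r$. By
\eqref{integral} and $(*)$ there is $n\ge n_1,\dots,n_r$ such that
$$\sum_{l=1}^r\Psi(R^n,\dot c_l,n)(x)<\tfrac12 .$$
If $n_l\le i<n$, then $R^n$ forces $\dot c_l(i)=c_l(i)$, and $x\notin c_l(i)$.
So $\Psi(R^n,\dot c_l,n_l)(x)=\Psi(R^n,\dot c_l,n)(x)$, and we can put
$T^r=R^n$.

Suppose that $T^j$ is given. Working in $N$, choose for every $n$ a level
$h(n)$, larger than the numbers $h_l$ chosen so far, with two properties. For
$t\in T^j(h(n))$ the condition $T^j_t$ decides
$\dot c_1\rest n,\dots,\dot c_j\rest n$. All nodes of length at least $h(n)$
have norm at least $j+1$ in $T^j$. By Lemma~\ref{capture} choose
$R^n\le T^j$ such that $R^n\rest h(n)=T^j\rest h(n)$, the norms in $R^n$ are
at least $j$ from level $h(n)$ on, and $R^n$ captures $\mathcal D_{j+1}$ and
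reads $\dot c_{j+1}$. These choices can be made so that the whole sequence
belongs to $N$.

For $l\le j$, the terms with index $i<n$ in the definition of $\Psi$ are the
same for $R^n$ and for $T^j$. Hence
$$\Psi(R^n,\dot c_l,n_l)\le\Psi(T^j,\dot c_l,n_l)+\Psi(R^n,\dot c_l,n).$$
By \eqref{integral}, $(*)$ and (3) there is $n$ such that
$$\sum_{l=1}^{j+1}\Psi(R^n,\dot c_l,n)(x)
<\frac12-\sum_{l=1}^{j}\Psi(T^j,\dot c_l,n_l)(x).$$
Put $T^{j+1}=R^n$, $h_j=h(n)$ and $n_{j+1}=n$. This completes the
construction.

Let $T=\bigcap_jT^j$. By (2), $T$ is a condition and
$T\rest h_j=T^j\rest h_j$ for all $j\ge r$. It reads every $\dot c_l$. For
$j>r$ and large $k$, the conditions $T^j_t$ with $t\in T^j(k)$ belong to
$\mathcal D_j\cap N$ and form a predense set below $T$. So $T$ is $N$-generic.

For fixed $l$ and $i$, the event $x\in c_l^b(i)$ is determined at some finite
level. So its $\pi^T$-probability equals its $\pi^{T^j}$-probability for all
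large $j$. Applying (3) to finite partial sums, we get
$$\sum_{l\ge1}\Psi(T,\dot c_l,n_l)(x)\le\tfrac12 .$$
Therefore the closed set
$$C=\{b\in[T]:\forall l\ge1\ \forall i\ge n_l\ \ x\notin c_l^b(i)\}$$
has $\pi^T(C)\ge\frac12$. Take $R\le T$ from Lemma~\ref{prune}.

Given $l\ge1$ and $i\ge n_l$, choose $k$ such that each $T_t$ with $t\in T(k)$
decides $\dot c_l(i)$. Every $t\in R(k)$ extends to a member of $C$, so the
value decided by $T_t$ does not contain $x$. Thus
$R\forces\dot c_l\sqsubseteq_{n_l}x$ for all $l\ge1$. Every test in
$N[\dot G]$ is the value of some $\dot c_l$, so $R$ also forces that $x$ is
random over $N[\dot G]$. Finally, $R\le p_0$ is $N$-generic.
\end{proof}

This finishes the proof of Theorem~\ref{main}. By Theorem~\ref{different}, the
equality $\PN=\UN$ fails under $\CH$, under Martin's Axiom, and after adding
uncountably many random reals. In our model $2^{\aleph_0}=\aleph_2$. We do not
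know whether the equality is consistent with a larger continuum.

\end{document}
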